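\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title{Sharp bounds for the largest critical value of $T_n^{(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_{n,k}$ be the largest modulus of a critical value of the $k$-th derivative of the Chebyshev polynomial $T_n$, divided by $T_n^{(k)}(1)$. We find its exact order in the whole range $1\le k\le n-2$. Let $-a$ be the largest zero of the Airy function, let $L=\frac k2(1-\frac{k^2}{n^2})$, and put
$$
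\Lambda_{n,k}=\sqrt{\tfrac{2\pi}{e}}\,\Ai'(-a)
\Big(\frac{(2n)^{2k}(n-k)^{n-k}}{(n+k)^{n+k}}\Big)^{1/2}L^{-1/6}e^{-aL^{1/3}}.
$$
We prove that
$$
1<\frac{\tau_{n,k}}{\Lambda_{n,k}}<3.684\ldots,\qquad
0.362\ldots<L^{1/3}\log\frac{\tau_{n,k}}{\Lambda_{n,k}}<1.643\ldots,
$$
where all four constants are best possible. We also obtain a complete asymptotic expansion in powers of $L^{-1/3}$, uniform in $n$ and $k$.
\end{abstract}

\section{Introduction and statement of the results}

Let $T_n$ be the Chebyshev polynomial of degree $n$. For integers $k\ge1$ and $n\ge k+2$, let $\omega_{n,k}$ be the largest zero of $T_n^{(k+1)}$, and consider the ratio
$$
\tau_{n,k}:=\frac{|T_n^{(k)}(\omega_{n,k})|}{T_n^{(k)}(1)}\,.
$$
It compares the largest modulus of a critical value of $T_n^{(k)}$ with the maximum of $T_n^{(k)}$ on $[-1,1]$. Bounds for it are needed in inequalities of Markov and Landau--Kolmogorov type \cite{ES,E,N}.

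Throughout, $m:=n-k$, the largest zero of $\Ai$ is $-a=-2.338107\ldots$, and
$$
L:=\frac k2\Big(1-\frac{k^2}{n^2}\Big),\qquad
E_{n,k}:=\Big(\frac{(2n)^{2k}(n-k)^{n-k}}{(n+k)^{n+k}}\Big)^{1/2},\qquad
K:=\sqrt{\frac{2\pi}{e}}\,\Ai'(-a)=1.06608\ldots
$$
The parameter $L$ has the order of $\min\{k,m\}$, since
\begin{equation}\label{L}
\max\Big\{\frac1m,\frac2k\Big\}<\frac1L\le\frac1m+\frac2k\,.
\end{equation}

We first recall what is known. Erd\H{o}s and Szeg\H{o} \cite{ES} proved that $\tau_{n,1}\le\frac14$ for $n\ge5$. The bound $\tau_{n,k}\le\frac1{2k+1}$ is due to Eriksson \cite{E} and Nikolov \cite{N}. By a theorem of Sz\'asz \cite{Sz}, $\tau_{n,k}$ decreases in $n$. Naidenov, Nikolov and Shadrin \cite[Theorems 1.2, 1.3]{NNS} showed that
\begin{equation}\label{small}
\tau_{k+m,k}=\frac1{2k+1}\Big(\frac{m-1}{k+m-1}\Big)^{(m-2)/2},\qquad m=2,3,4,
\end{equation}
and that, for $m=5$, the left side is less than $1.011$ times the right side. Their uniform estimate \cite[Theorem 1.4]{NNS} gives
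\begin{equation}\label{old}
\tau_{n,k}\le c_1(2L)^{1/4}E_{n,k},\qquad c_1^2=\frac{e^2}{2\sqrt\pi}\,.
\end{equation}
For the limits $\tau_k^*:=\lim_n\tau_{n,k}$ and $\tau_m^{**}:=\lim_n n^{m/2}\tau_{n,n-m}$ they found, as $k\to\infty$ and $m\to\infty$ respectively,
\begin{equation}\label{oldas}
\tau_k^*\sim K\Big(\frac2e\Big)^k\Big(\frac k2\Big)^{-1/6}e^{-a(k/2)^{1/3}},\qquad
\tau_m^{**}\sim K\Big(\frac{em}2\Big)^{m/2}m^{-1/6}e^{-am^{1/3}}.
\end{equation}
Later, Naidenov and Nikolov \cite{NN} expressed $\tau_{n,k}^2$ explicitly through $\omega_{n,k}$, using a result of Petras on Gaussian weights. This gave them a lower bound and refinements of the upper bounds of \cite{NNS}. To our knowledge, the order of $\tau_{n,k}$ in the whole range of $n$ and $k$ has not been determined.

\medskip
1) Our first result gives this order, with the best constants. Put
$$
\Lambda_{n,k}:=K\,E_{n,k}\,L^{-1/6}e^{-aL^{1/3}},\qquad
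\Lambda_{\infty,k}:=\lim_{n\to\infty}\Lambda_{n,k}.
$$

\begin{theorem}\label{t1}
For all $k\ge1$ and $n\ge k+2$,
$$
\Lambda_{n,k}<\tau_{n,k}<C^*\Lambda_{n,k},\qquad
C^*:=\frac{2^{1/6}\exp(2^{1/3}a)}{2eK}=3.684\ldots
$$
The constants $1$ and $C^*$ are best possible.
\end{theorem}

Thus \eqref{old} overestimates $\tau_{n,k}$ by a factor of exact order $L^{5/12}e^{aL^{1/3}}$.

\medskip
2) The relative error of the approximation $\Lambda_{n,k}$ can also be bounded optimally from both sides. Let $j_{\mu,1}$ be the first positive zero of the Bessel function $J_\mu$.

\begin{theorem}\label{t2}
For all $k\ge1$ and $n\ge k+2$,
$$
\Lambda_{n,k}\exp(c_*L^{-1/3})<\tau_{n,k}<\Lambda_{n,k}\exp(c^*L^{-1/3}),
$$
where
$$
c_*:=2^{-1/3}\log\frac{(1+j_{3/2,1}^2)^{-1/2}}{\Lambda_{\infty,1}}=0.36217\ldots,\qquad
c^*:=2^{1/3}\log C^*=1.6432\ldots
$$
Both constants are best possible. The first is approached for $k=1$, $n\to\infty$, and the second for $n=k+2\to\infty$.
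\end{theorem}

In particular, $\tau_{n,k}\sim\Lambda_{n,k}$ if and only if both $k$ and $n-k$ tend to infinity, at whatever relative rate. Here are three special cases. The first two show where the limits in \eqref{oldas} cease to describe $\tau_{n,k}$.

\begin{corollary}\label{cor}
Let $0\le\theta<\infty$.

(i) If $k\to\infty$ and $k^3/n^2\to\theta$, then $\tau_{n,k}/\tau_k^*\to e^{\theta/6}$.

(ii) If $m\to\infty$ and $m^2/n\to\theta$, then $n^{m/2}\tau_{n,n-m}/\tau_m^{**}\to e^{-\theta/8}$.

(iii) As $k\to\infty$, we have
$\tau_{2k,k}\sim K\,(4/\sqrt{27})^k\,(3k/8)^{-1/6}\,e^{-a(3k/8)^{1/3}}$.
\end{corollary}

3) Finally, we extend \eqref{oldas} to a uniform expansion of arbitrary length.

\begin{theorem}\label{t3}
Let $\kappa:=1-k^2/n^2$. There are polynomials $p_1,p_2,\ldots$ such that, for every $R\ge1$ and all $k\ge1$, $n\ge k+2$,
$$
\log\frac{\tau_{n,k}}{\Lambda_{n,k}}=\sum_{r=1}^{R-1}p_r(\kappa)L^{-r/3}+O(L^{-R/3}),
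$$
with an implied constant depending only on $R$. The first two are
$$
p_1(\kappa)=\frac{a^2}{10}(2-\kappa),\qquad p_2(\kappa)=\frac a{60}(7-6\kappa).
$$
\end{theorem}

In Section 2 we write $\tau_{n,k}/\Lambda_{n,k}$ in terms of $\omega_{n,k}$ and the Duffin--Schaeffer majorant of order $k+1$. The point $\omega_{n,k}$ is estimated in Section 3, and the majorant in Section 4. Theorems \ref{t1} and \ref{t2} are proved in Section 5. Section 6 contains the proofs of Corollary \ref{cor} and Theorem \ref{t3}.

\section{A formula for $\tau_{n,k}/\Lambda_{n,k}$}

We use two other forms of $E_{n,k}$:
\begin{equation}\label{E}
E_{n,k}=\Big(\frac2e\Big)^k\exp\Big(k\sum_{r\ge1}\frac{(k/n)^{2r}}{2r(2r+1)}\Big)
=\Big(\frac m{2k+m}\Big)^{m/2}\Big(1-\frac m{2n}\Big)^{-k}.
\end{equation}
The first shows that $\Lambda_{n,k}$ decreases in $n$. Besides $\kappa=1-k^2/n^2$, we introduce
\begin{gather*}
\eps:=L^{-1/3},\qquad \rho:=\frac k{k+1},\qquad \nu:=\sqrt{k(k+1)},\qquad \sigma:=1-\frac{\nu^2}{n^2},\\
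\gamma:=\Big(\frac2{\nu\sigma}\Big)^{2/3},\qquad h:=\frac1{\sigma\gamma},\qquad
q:=\frac1{k\sigma},\qquad \eta:=(1+q)^{-1/3}.
\end{gather*}
For large $L$ one should think of $\gamma\approx\eps^2$, $\sigma\approx\kappa$ and $\eta\approx1$. Direct substitution gives
\begin{gather}
\frac1{4h^3}=\frac1{\nu^2}-\frac1{n^2},\qquad \gamma=\frac{4h^2}{\nu^2},\qquad
\gamma^3=4\rho q^2,\qquad \kappa\eta^3=\rho\sigma,\label{id1}\\
\eta^3=1-\frac{\rho\eps^3}2,\qquad \gamma=\frac{\rho\eps^2}{\eta^2},\qquad
\frac kh=2\sqrt{\frac\rho\gamma}=\frac{2\eta}\eps,\qquad \eta h=\frac1{\kappa\eps^2}.\label{id2}
\end{gather}
From $\sigma=((2m-1)k+m^2)/(k+m)^2$ and $\kappa=m(2k+m)/(k+m)^2$ we see that $\gamma$, $q$ and $\eps$ decrease in each of the variables $k$ and $m$.

We replace $x\in[0,1)$ by the variable $\xi$ defined by
$$
s:=1-x^2=\frac{\nu^2}{n^2}\,e^{\xi/h}.
$$
Let $s_1$ and $\xi_1$ correspond to $x=\omega_{n,k}$. Put
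$$
F(\xi):=\sum_{j=0}^k b_jP_je^{-j\xi/h},\qquad
b_j:=\frac1{4^j}\binom{2j}j,\qquad
P_j:=\prod_{l=1}^j\pi_l,\qquad \pi_l:=\frac{1-l(l-1)/\nu^2}{1-l^2/n^2},
$$
and set $P_j:=0$ for $j>k$.

Let $S_n(x):=\sin(n\arccos x)$ and $\Pi_k:=\prod_{l=0}^{k-1}(n^2-l^2)$. The Duffin--Schaeffer majorant is $D_{n,k}:=([T_n^{(k)}]^2+[S_n^{(k)}]^2)^{1/2}$. Shadrin's formula for it (\cite{Sh}, see \cite[Lemma 4.2]{NNS}) states that
\begin{equation}\label{D}
D_{n,k+1}(x)^2=n^2\sum_{j=0}^kb_j\frac{(k+j)!}{(k-j)!}\,s^{-k-1-j}\prod_{l=j+1}^k(n^2-l^2)
=\Pi_{k+1}\,s^{-k-1}F(\xi).
\end{equation}
The explicit formula for $\tau_{n,k}$ in terms of $\omega_{n,k}$ is due to Naidenov and Nikolov \cite{NN}. We derive it in the form that we need.

\begin{lemma}
We have
\begin{equation}\label{exact}
\frac{(2k-1)!!^2}{\tau_{n,k}^2}=\frac{\Pi_{k+1}}{n^2}\,s_1^kF(\xi_1)
=\sum_{j=0}^kb_j\frac{(k+j)!}{(k-j)!}\,s_1^{k-j}\prod_{l=j+1}^k(n^2-l^2).
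\end{equation}
\end{lemma}

\begin{proof}
Both $T_n$ and $S_n$ satisfy $sy^{(l+2)}=(2l+1)xy^{(l+1)}-(n^2-l^2)y^{(l)}$. Hence $W_l:=T_n^{(l)}S_n^{(l+1)}-T_n^{(l+1)}S_n^{(l)}$ satisfies $sW_{l+1}=(n^2-l^2)W_l$. As $|W_0|=ns^{-1/2}$, we get $|W_k|=n\Pi_ks^{-k-1/2}$. At $\omega_{n,k}$ we also have $|W_k|=|T_n^{(k)}|\,D_{n,k+1}$. It remains to use \eqref{D} and $T_n^{(k)}(1)=\Pi_k/(2k-1)!!$.
\end{proof}

The sum $F$ will be compared with
\begin{equation}\label{Phi}
\Phi(\xi):=\int_0^\infty\frac{e^{-u}}{\sqrt{\pi u}}\exp\Big(-\frac{u^3}{12\xi^3}\Big)du
=\pi\sqrt\xi\,\big(\Ai^2(-\xi)+\Bi^2(-\xi)\big),\qquad \xi>0.
\end{equation}
For the second equality see \cite[\S9.11]{DLMF}. The Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, so $\Phi(a)=\sqrt a/(\pi\Ai'(-a)^2)$. The integral shows that $\Phi$ increases to $1$ and that
\begin{equation}\label{Phi2}
\Phi(\xi')-\Phi(\xi)\le\tfrac5{32}\,(\xi^{-3}-\xi'^{-3}),\qquad 0<\xi<\xi'.
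\end{equation}
In particular, $\Phi(a)>0.98$.

Write $N!=\sqrt{2\pi N}(N/e)^Ne^{\delta(N)}$. It is classical that $\delta(N)$ and $\frac1{12N}-\delta(N)$ are positive and decreasing. For $d:=\delta(m)-\delta(n+k)-2\delta(k)+2\delta(2k)$, this gives the first of the estimates
\begin{equation}\label{d}
-\frac1{12k}<d<\frac1{12m},\qquad \frac1{2(k+1)}\le1+k\log\rho\le\frac1{2k}.
\end{equation}
The second is elementary.

\begin{proposition}\label{pG}
We have $2\log(\tau_{n,k}/\Lambda_{n,k})=G(\xi_1)$, where
$$
G(\xi):=d+1+k\log\rho+\frac12\log\eta+\frac{a\gamma}{1+\eta^{-1}+\eta^{-2}}
+\frac{k(a-\xi)}h-\log\frac{\sqrt a\,F(\xi)}{\sqrt h\,\Phi(a)}.
$$
Moreover, $-k/h\le G'(\xi)\le0$ for all real $\xi$.
\end{proposition}

\begin{proof}
Inserting $\Pi_{k+1}=n(n+k)!/(m-1)!$ and Stirling's formula in \eqref{exact}, we obtain
$$
\tau_{n,k}^2=\frac2{\sqrt\kappa}\,E_{n,k}^2\,\frac{e^d\rho^ke^{-k\xi_1/h}}{F(\xi_1)},
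\qquad\text{while}\qquad
\Lambda_{n,k}^2=\frac{2\sqrt a}{e\,\Phi(a)}\,E_{n,k}^2\,\eps\,e^{-2a/\eps}.
$$
By \eqref{id2}, we have $(\eps\sqrt\kappa)^{-1}=\sqrt{\eta h}$ and
$$
\frac2\eps-\frac kh=\frac{2(1-\eta^3)}{\eps(1+\eta+\eta^2)}=\frac\gamma{1+\eta^{-1}+\eta^{-2}}.
$$
This gives the formula. The bounds for $G'$ follow from $-k/h\le F'/F\le0$.
\end{proof}

\section{Estimates for the largest critical point}

We use Sturm's theorem in the following form. Let $y_i''+q_iy_i=0$ for $i=1,2$, with $q_1\le q_2$. Suppose that $y_1,y_2$ are positive near the left end of the interval and that their Wronskian tends to zero there. Then $y_1$ does not vanish before the first zero of $y_2$.

The function $V(\theta):=\sin^{k+1}\theta\;T_n^{(k+1)}(\cos\theta)$ satisfies \cite[(4.7.11)]{GS}
\begin{equation}\label{V}
V''+\Big(n^2-\frac{\nu^2}{\sin^2\theta}\Big)V=0,
\end{equation}
and its first positive zero is $\theta_1:=\arccos\omega_{n,k}\le\pi/2$. The first lemma is the classical comparison with a tangent line, as in \cite[\S6.32]{GS}.

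\begin{lemma}\label{zlow}
We have $\xi_1\ge a-a^2\gamma/4$.
\end{lemma}

\begin{proof}
The coefficient in \eqref{V} is concave. It vanishes at $\theta_0:=\arcsin(\nu/n)$, with slope $\beta^3:=2n^2\cot\theta_0$. Comparison with $\Ai(\beta(\theta_0-\theta))$ gives $\theta_1\ge\theta_0+\Delta$, where $\Delta:=a/\beta$. By \eqref{id1}, $\Delta\cot\theta_0=a/(2h)$. Since $(\log\sin\theta)''\ge-1/\sin^2\theta_0$ on $[\theta_0,\pi/2]$, we get
$$
\xi_1=2h\log\frac{\sin\theta_1}{\sin\theta_0}
\ge2h\Big(\Delta\cot\theta_0-\frac{\Delta^2}{2\sin^2\theta_0}\Big)=a-\frac{a^2}{4h\sigma}.
$$
This is the claim, because $h\sigma=1/\gamma$.
\end{proof}

For the upper bounds we regard $g:=\sqrt{\cot\theta}\,V$ as a function of $\xi$. Since $d\theta/d\xi=\tan\theta/(2h)$, the Liouville transformation turns \eqref{V} into
\begin{equation}\label{g}
g''+Qg=0,\qquad Q=\frac1{4h^2}\Big(\frac{n^2s-\nu^2}{1-s}+\frac{s-1/4}{(1-s)^2}\Big).
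\end{equation}
Both $g$ and $g'$ tend to zero as $\xi\to-\infty$. Put $\phi:=h(e^{\xi/h}-1)=\int_0^\xi e^{\sigma\gamma t}dt$ and $b:=(1-\sigma)\gamma$. Then $1-s=\sigma(1-b\phi)$, and
\begin{equation}\label{Q}
Q=\frac\phi{1-b\phi}+\frac{\gamma^2}4\cdot\frac{(1-\sigma)e^{\sigma\gamma\xi}-1/4}{(1-b\phi)^2}.
\end{equation}

\begin{lemma}\label{zup}
With $v:=a\gamma/2$, we have
\begin{align}
\xi_1&\le\frac2\gamma\log\Big(1+v+\frac3{10}v^2\Big)+\frac1{16h^2},\label{z1}\\
\xi_1&\le2h\,\sigma^{1/3}\log\frac{j_{k+1/2,1}}\nu.\label{z2}
\end{align}
\end{lemma}

\begin{proof}
The function $U:=\phi/(1-b\phi)$ has the sign of $\xi$. It satisfies $U'=(1+bU)(1+\gamma U)$, where both factors are positive. Hence
$$
\frac1\gamma\log(1+\gamma U)-\xi=\int_0^\xi bU\ge0,\qquad\text{that is,}\qquad U\ge\frac{e^{\gamma\xi}-1}\gamma.
$$
Further, $s-\frac14\ge-\frac14(1-s)^2$, and $(e^{p\xi}-1)/p$ is nondecreasing in $p$. Therefore
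$$
Q\ge\frac{e^{p\xi}-1}p-c\qquad\text{whenever}\quad 0<p\le\gamma,\quad c\ge\frac1{16h^2}.
$$
The equation with this smaller coefficient has the solution $J_\mu(2p^{-3/2}e^{p\xi/2})$, where $\mu=2p^{-3/2}\sqrt{1+pc}$. Sturm's theorem gives
\begin{equation}\label{z3}
\xi_1\le\frac2p\log\frac{j_{\mu,1}}{2p^{-3/2}}\le\frac2p\log\frac{j_{\mu,1}}\mu+c.
\end{equation}

First take $p=(2/\nu)^{2/3}=\sigma^{2/3}\gamma=\sigma^{-1/3}/h$ and $c=p^2/16$. Then $\mu=k+\frac12$, and the first inequality in \eqref{z3} is \eqref{z2}.

Next take $p=\gamma$ and $c=1/(16h^2)$, so that $(2/\mu)^{2/3}\le\gamma$. Then \eqref{z1} follows from the inequality of Qu and Wong \cite{QW},
$$
j_{\mu,1}<\mu+a\Big(\frac\mu2\Big)^{1/3}+\frac{3a^2}{20}\Big(\frac\mu2\Big)^{-1/3},
$$
which holds for all $\mu>0$.
\end{proof}

\section{An estimate for the Duffin--Schaeffer majorant}

The next proposition compares the majorant with the modulus of the Airy functions. Its error term depends on $n$ and $k$ only through $\gamma$.

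\begin{proposition}\label{pF}
For all $k\ge1$, $n\ge k+2$ and $\xi>0$,
$$
\Big|\,(1-e^{-\xi/h})^{1/2}F(\xi)-\Phi(\xi)\Big|\le\frac\gamma{4\xi^2}.
$$
\end{proposition}

The proof rests on two lemmas. Put
$$
e_l:=\frac{l(l-1)}{4h^3},\qquad f_j:=e^{-e_1-\cdots-e_j}=\exp\Big(-\frac{j^3-j}{12h^3}\Big).
$$

\begin{lemma}\label{lP}
For all $j\ge0$, we have $-\dfrac{j(j-1)}{\nu^2}\le P_j-f_j\le\dfrac{j(j+1)}{n^2}$.
\end{lemma}

\begin{proof}
Let $r:=j(j-1)/\nu^2$. If $j>k$, then $P_j=0$ and $r\ge1$, so the claim is clear. Let $j\le k$. For $l\le j$, by \eqref{id1},
$$
\pi_l\ge\frac{1-l(l-1)/\nu^2}{1-l(l-1)/n^2}
=\Big(1+\frac{e_l}{1-l(l-1)/\nu^2}\Big)^{-1}\ge\exp\Big(-\frac{e_l}{1-r}\Big).
$$
Hence $f_j\le P_j^{1-r}\le(1-r)P_j+r\le P_j+r$.

For the other inequality, write
\begin{equation}\label{pi}
\pi_l=1+\frac{l/n^2-e_l}{1-l^2/n^2}.
\end{equation}
If $l/n^2>e_l$, then $l<1/\sigma\le n^2/(3n-2)\le3n/7$, and the denominator exceeds $\frac{40}{49}$. So in all cases $\log\pi_l\le\frac{49}{40}\,l/n^2-e_l$. Put $u:=j(j+1)/n^2<1$. Since $\frac{49}{80}<\log2$, we get $P_j\le2^uf_j\le(1+u)f_j\le f_j+u$.
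\end{proof}

Let $\alpha:=\xi/h$ and $z:=e^{-\alpha}$. Since $\sum b_jz^j=(1-z)^{-1/2}$, there is a random variable $J$ with $\PP(J=j)=(1-z)^{1/2}b_jz^j$ for $j\ge0$.

\begin{lemma}\label{lJ}
We have $-\dfrac{3\sigma\gamma}{64\xi^2}\le\EE f_J-\Phi(\xi)\le\dfrac{3\sigma\gamma}{16\xi^2}$.
\end{lemma}

\begin{proof}
Differentiation in $z$ shows that, for $j\ge1$,
$$
\PP(J\ge j)=jb_j\int_0^z\frac{t^{j-1}\,dt}{\sqrt{1-t}}
=\int_\alpha^\infty\frac{jb_j\,e^{-ju}}{\sqrt{1-e^{-u}}}\,du.
$$
The last integrand is a probability density on $(0,\infty)$. Its ratio to $u^{-1/2}e^{-ju}$ is increasing. Its ratio to $u^{-1/2}e^{-(j-1/4)u}$ is a multiple of $(u/\sinh\frac u2)^{1/2}$, hence decreasing. Two probability densities with a monotone ratio have ordered tails. So, if $X$ has the density $(\pi u)^{-1/2}e^{-u}$ and $Y:=X/\alpha$, then
$$
\PP(Y\ge j)\le\PP(J\ge j)\le\PP(Y+\tfrac14\ge j).
$$
As $f_j$ is nonincreasing, it follows that $\EE f_{\lfloor Y+1/4\rfloor}\le\EE f_J\le\EE f_{\lfloor Y\rfloor}$.

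For $j=\lfloor Y+\frac14\rfloor$ we have $j^3-j\le Y^3+\frac34Y^2$. For $j=\lfloor Y\rfloor$ we have $j^3-j\ge Y^3-3Y^2$. Since $e^{-u}$ is decreasing and $1$-Lipschitz on $[0,\infty)$,
$$
f_{\lfloor Y+1/4\rfloor}\ge e^{-Y^3/(12h^3)}-\frac{Y^2}{16h^3},\qquad
f_{\lfloor Y\rfloor}\le e^{-Y^3/(12h^3)}+\frac{Y^2}{4h^3}.
$$
Now take expectations, using \eqref{Phi}, $\EE Y^2=3h^2/(4\xi^2)$ and $1/h=\sigma\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pF}]
We have $(1-z)^{1/2}F(\xi)=\EE P_J$. With $\zeta:=1/(e^\alpha-1)$,
$$
\EE J(J-1)=\tfrac34\zeta^2\le\tfrac34\alpha^{-2},\qquad
\EE J(J+1)\le\zeta^2+\zeta=(2\sinh\tfrac\alpha2)^{-2}\le\alpha^{-2}.
$$
Also $\alpha^{-2}=\nu^2\gamma/(4\xi^2)$ by \eqref{id1}. Thus Lemma \ref{lP} gives
$$
-\frac{3\gamma}{16\xi^2}\le\EE P_J-\EE f_J\le\frac{(1-\sigma)\gamma}{4\xi^2}.
$$
Adding the inequalities of Lemma \ref{lJ} completes the proof.
\end{proof}

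We shall apply the proposition together with
\begin{equation}\label{sinh}
\alpha^{-1/2}e^{\alpha/4-\alpha^2/48}\le(1-e^{-\alpha})^{-1/2}\le\alpha^{-1/2}e^{\alpha/4},
\end{equation}
which follows from $1\le u^{-1}\sinh u\le e^{u^2/6}$.

\section{Proof of Theorems \ref{t1}--\ref{t2}}

We write $\tau=\tau_{n,k}$, $\Lambda=\Lambda_{n,k}$ and $n_k:=\max\{3,2k\}$. The inequalities of both theorems amount to
\begin{equation}\label{goal}
c_*\eps<\log\frac\tau\Lambda<\min\{\log C^*,\,c^*\eps\}.
\end{equation}
The minimum is $c^*\eps$ if $L\ge2$, and $\log C^*$ otherwise. Cases 1) and 2) below prove the lower bound, and cases 3)--5) prove the upper bound.

\medskip\noindent
{\bf 1) The lower bound for $k\ge4$.}
The values at $(k,m)=(4,2)$ give $\gamma<1.005$ and $q\le\frac9{16}$. Since $(q/\gamma)^3=q/(4\rho)$ and $\rho\ge\frac45$, we also have $q\le0.561\gamma$.

The function $v-0.161v^2-\log(1+v+0.3v^2)$ vanishes at $0$ and is positive at $v=1.175$. For $v>0$ its derivative has the sign of $0.078-0.022v-0.0966v^2$. So the function is positive on $(0,1.175]$, and \eqref{z1} yields
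$$
\xi_1\le\xi+\frac1{16h^2},\qquad\text{where}\quad \xi:=a-0.44\gamma>1.895.
$$
By Proposition \ref{pG},
$$
2\log\frac\tau\Lambda\ge G(\xi)-\frac k{16h^3}>G(\xi)-\frac1{4(k+1)}.
$$
By \eqref{d}, $d+1+k\log\rho-\frac1{4(k+1)}>\frac7{60k}$. Further, $\log\eta\ge-q/3$ and $1+\eta^{-1}+\eta^{-2}\le3+q$. We bound $F(\xi)$ from above by Proposition \ref{pF} and \eqref{sinh}, using $\Phi(\xi)\le\Phi(a)$ and $\Phi(a)>0.98$. The result is
$$
2\log\frac\tau\Lambda>0.88\sqrt{\rho\gamma}+\frac{a\gamma}{3+q}
-\Big(\frac q6-\frac7{60k}\Big)-\frac{\sigma\gamma\xi}4
-\Big(\frac12\log\frac a\xi+\frac\gamma{3.92\,\xi^2}\Big).
$$
We estimate the five terms in turn. Since $q\ge1/k$, we have $\eta\le\rho^{1/3}$, and so $\eps\le\rho^{-1/6}\sqrt\gamma$. Using also $\log(a/\xi)\le(a-\xi)/\sqrt{a\xi}$, we obtain
\begin{align*}
0.88\sqrt{\rho\gamma}-2c_*\eps&\ge(0.88\rho^{1/2}-0.7244\rho^{-1/6})\sqrt\gamma\ge0.035\gamma,\\
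\frac a{3+q}&\ge\frac a3-\frac{aq}9\ge0.779-0.26q,\\
\frac q6-\frac7{60k}&=\frac q{60}(10-7\sigma)\le(0.094-0.065\sigma)\gamma,\\
\frac\xi4&=\frac a4-0.11\gamma\le0.585-0.196q,\\
\frac12\log\frac a\xi+\frac\gamma{3.92\,\xi^2}&\le0.176\gamma.
\end{align*}
As $0.26q<0.52$ and $q\sigma=1/k\le\frac14$, these give
$$
\frac2\gamma\Big(\log\frac\tau\Lambda-c_*\eps\Big)
>0.544-0.52\sigma-0.26q(1-\sigma)-0.064q\sigma\ge0.544-0.52-0.016>0.
$$

\medskip\noindent
{\bf 2) The lower bound for $k\le3$.}
Put $w:=n^{-2}$ and $Z:=j_{k+1/2,1}^2>\nu^2$. By \eqref{z2} and $\sigma^{1/3}\le1-\nu^2w/3$,
$$
n^2s_1\le Y:=Z\exp\Big(-\frac{\nu^2w}3\log\frac Z{\nu^2}\Big).
$$
Using $1-l^2w\le e^{-l^2w}$ in \eqref{exact}, we get $\tau\ge H_k(w)$, where
\begin{gather*}
H_1^{-2}=1+Ye^{-w},\qquad H_2^{-2}=1+\tfrac13Ye^{-4w}+\tfrac19Y^2e^{-5w},\\
H_3^{-2}=1+\tfrac15Ye^{-9w}+\tfrac2{75}Y^2e^{-13w}+\tfrac1{225}Y^3e^{-14w}.
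\end{gather*}
Each $H_k^{-2}$ is a positive combination of exponentials in $w$, so $\log H_k$ is concave.

Regard $M_k(w):=\Lambda e^{c_*\eps}$ as a function of the real variable $w$. By \eqref{E} and $L=\frac k2(1-k^2w)$, the function $\log M_k$ is convex. Hence it suffices to compare $H_k$ and $M_k$ at the ends of $[0,n_k^{-2}]$. The rounded values are:
$$
\begin{array}{c|c|cc|cc}
k&j_{k+1/2,1}&H_k(0)&M_k(0)&H_k(n_k^{-2})&M_k(n_k^{-2})\\ \hline
1&4.49341&0.2172&0.2172&0.2483&0.2470\\
2&5.76346&0.0862&0.0800&0.1227&0.1180\\
3&6.98793&0.0411&0.0375&0.0621&0.0594
\end{array}
$$
Here $H_1(0)=M_1(0)$ exactly, by the definition of $c_*$. Therefore $H_k>M_k$ on $(0,n_k^{-2}]$. The only pair left is $(n,k)=(5,3)$, for which $\tau=\frac17$ and $\Lambda e^{c_*\eps}<0.076$.

\medskip\noindent
{\bf 3) The upper bound for $k\ge6$, $m\ge5$.}
The values at $(k,m)=(6,5)$ give $L>2$ and $\gamma<0.61$. Put $y:=1-a\gamma/4>0.64$ and $\xi:=ay$. By Lemma \ref{zlow} and Proposition \ref{pG}, $2\log(\tau/\Lambda)\le G(\xi)$.

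From \eqref{Phi2},
$$
\Phi(a)-\Phi(\xi)+\frac\gamma{4\xi^2}
\le\frac{1-y}{a^3}\Big[\frac5{32}\Big(\frac1y+\frac1{y^2}+\frac1{y^3}\Big)+\frac1{y^2}\Big]
\le0.3\,(1-y)\,\Phi(a).
$$
Since $1-0.3(1-y)\ge y^{0.3}$, it follows that $\Phi(\xi)-\gamma/(4\xi^2)\ge y^{0.3}\Phi(a)$.

Next, $\alpha=\xi/h\le\gamma\xi=4y(1-y)\le1$, and $k\alpha=2\xi\sqrt{\rho/\gamma}>2.5$. Hence $\frac\alpha4-\frac{\alpha^2}{48}\ge\frac\alpha5>\frac1{2k}$. Proposition \ref{pF} and \eqref{sinh} now give
$$
\log\frac{\sqrt a\,F(\xi)}{\sqrt h\,\Phi(a)}\ge\frac1{2k}-0.2\log y\ge1+k\log\rho+\frac{a\gamma}{20}.
$$
Also $1-\eta^3=\frac1{(k+1)\kappa}\ge\frac1{2m}$, so $d+\frac12\log\eta<0$ by \eqref{d}. Finally, $1+\eta^{-1}+\eta^{-2}\ge3/\eta$. Collecting these bounds and using \eqref{id2}, we find
$$
G(\xi)<\frac{a\eta\gamma}3+\frac{a^2\eta\gamma}{2\eps}-\frac{a\gamma}{20}
\le\frac{\rho\eps}\eta\Big(\frac{a^2}2+\frac{17a}{60}\,\eps\Big).
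$$
By \eqref{L}, $\eps^3\le\frac15+\frac2k$. This implies $\eta^3\ge0.9\rho$ and $\eps\le0.585(1+\frac{10}{3k})$. So the last bracket is at most $3.13(1+\frac1{2k})\le3.13\rho^{-2/3}$, and
$$
G(\xi)<3.13\cdot0.9^{-1/3}\,\eps<3.25\,\eps<2c^*\eps.
$$

\medskip\noindent
{\bf 4) The upper bound for $m\le4$, $k>m$.}
By \eqref{small} and \eqref{E}, $\tau/\Lambda=R_me^{X-Y}$, where
\begin{align*}
R_m&:=\frac{(m-1)^{(m-2)/2}}{2K}\Big(\frac2{em}\Big)^{m/2}m^{1/6}e^{am^{1/3}},\\
X&:=\log\frac{2k+m}{2k+1}-\frac{m-2}2\log\frac{2n-2}{2k+m}+\frac m2+k\log\Big(1-\frac m{2n}\Big),\\
Y&:=\frac16\log\frac mL+a\,(m^{1/3}-L^{1/3}).
\end{align*}
Here $u:=m/n\le\frac49$ and $n/(2k+1)\le\frac9{11}$. From $\log(1-\frac u2)\le-\frac u2-\frac{u^2}8$ we get $\frac m2+k\log(1-\frac u2)\le\frac{m^2(3+u)}{8n}$. Hence
$$
nX\le\tfrac9{11}(m-1)-\tfrac14(m-2)^2+\tfrac{31}{72}m^2.
$$
On the other hand, $L/m=(1-u)(1-\frac u2)\le(1-\frac u2)^3$, so
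$$
nY\ge m\big(\tfrac14+\tfrac a2m^{1/3}\big).
$$
For $m=2,3,4$, the first bound is less than $2.55$, $5.27$, $8.35$, and the second exceeds $3.44$, $5.80$, $8.42$. Thus $\tau/\Lambda<R_m$.

We have $R_2=C^*$, $\log R_3<1.04$ and $\log R_4<0.90$. In each case $\log R_m\le c^*m^{-1/3}$. Since $m\ge2$ and $m>L$, the upper bound in \eqref{goal} follows.

\medskip\noindent
{\bf 5) The upper bound in the remaining cases.}
These have $k\le5$ and $n\ge n_k$. Both $\tau_{n,k}$ and $\Lambda_{n,k}$ decrease in $n$, so $\tau/\Lambda<\tau_{n_k,k}/\Lambda_{\infty,k}$. From \eqref{small} and its companion for $m=5$ we obtain:
$$
\begin{array}{r|ccccc}
k&1&2&3&4&5\\ \hline
\tau_{n_k,k}\le&0.334&0.2&0.0904&0.0477&0.0273\\
\Lambda_{\infty,k}>&0.137&0.0556&0.0272&0.0146&0.00825\\
\tau/\Lambda<&2.44&3.60&3.33&3.27&3.31
\end{array}
$$
All entries of the last row are less than $C^*$. This suffices for $k\le4$, where $L<2$. For $k=5$ we have $L<\frac52$, and so $e^{c^*\eps}>3.35$. This completes the proof of \eqref{goal}.

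\medskip\noindent
{\bf 6) Sharpness.}
By \eqref{goal}, $\tau/\Lambda\to1$ as $L\to\infty$.

If $m=2$ and $k\to\infty$, then $L\to2$ and $X,Y\to0$ in case 4). So $\tau/\Lambda\to C^*$, and neither $C^*$ nor $c^*$ can be decreased.

If $k=1$ and $n\to\infty$, then $L\to\frac12$ and $n^{-2}T_n'(\cos\frac un)\to\frac{\sin u}u$ locally uniformly in $u\in\mathbb C$. The first positive critical point of the limit is $j_{3/2,1}$, where $\tan u=u$. Hence $\tau\to(1+j_{3/2,1}^2)^{-1/2}$, and $c_*$ cannot be increased. \qed

\section{The asymptotic formulas}

\begin{proof}[Proof of Corollary \ref{cor}]
In all three cases $L\to\infty$, so $\tau_{n,k}\sim\Lambda_{n,k}$. In case (i), \eqref{E} gives $E_{n,k}\sim(2/e)^ke^{\theta/6}$, and $L^{1/3}-(k/2)^{1/3}\to0$. In case (ii), it gives $E_{n,k}\sim(em/2n)^{m/2}e^{-\theta/8}$, and $L^{1/3}-m^{1/3}\to0$. Now compare with \eqref{oldas}. In case (iii), $L=3k/8$ and $E_{2k,k}=(4/\sqrt{27})^k$.
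\end{proof}

For Theorem \ref{t3} we expand $\xi_1$ and $F$ in powers of $\gamma$. By Theorem \ref{t1}, we may assume that $L$ is large, so that $\gamma$ is small and $h\ge1/\gamma$ is large. Implied constants depend only on $R$.

\begin{lemma}\label{aszero}
There are polynomials $\alpha_r$, with $\alpha_1(\sigma)=-\frac{a^2}{10}(2-\sigma)$, such that
$$
\xi_1=a+\sum_{r=1}^{R-1}\alpha_r(\sigma)\gamma^r+O(\gamma^R).
$$
\end{lemma}

\begin{proof}
Lemmas \ref{zlow} and \ref{zup} give $\xi_1=a+O(\gamma)$. Consider \eqref{Q} for $\xi\le3$, $0\le\sigma\le1$ and $0\le\gamma\le\frac1{10}$. There $1-b\phi\ge\frac12$, and each derivative of $Q$ in $\gamma$ is bounded by a polynomial in $|\xi|$. Hence
$$
Q=\xi+\sum_{r=1}^{R-1}\gamma^rQ_r(\xi,\sigma)+O\big(\gamma^R(1+|\xi|)^{N}\big),\qquad
Q_1=\Big(1-\frac\sigma2\Big)\xi^2,
$$
with polynomials $Q_r$ and some $N=N(R)$.

We construct an approximate solution of \eqref{g} in the usual Airy form (cf.\ \cite[Chapter 11]{O}). Let $A(\xi):=\Ai(-\xi)$. For polynomials $u,v$,
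$$
\Big(\frac{d^2}{d\xi^2}+\xi\Big)(uA+vA')=(u''-2\xi v'-v)A+(2u'+v'')A'.
$$
Any pair of polynomial coefficients on the right can be attained. Indeed, after eliminating $u$ one has to invert $v\mapsto\frac12v'''+2\xi v'+v$, which is triangular with nonzero diagonal. So, starting from $g_0=A$, we can solve
$$
g_r''+\xi g_r=-\sum_{i=1}^rQ_i\,g_{r-i}
$$
in the form $g_r=u_rA+v_rA'$, with $u_r,v_r$ polynomials in $\xi$ and $\sigma$. In particular, $g_1=\frac{2-\sigma}{10}(\xi^2A'-\xi A)$. By the decay of $A$ and $A'$ at $-\infty$, the sum $\tilde g:=\sum_{r<R}\gamma^rg_r$ satisfies $\tilde g''+Q\tilde g=O(\gamma^Re^\xi)$ for $\xi\le3$.

By \eqref{g}, $Q$ is increasing, and it changes sign at some $\xi_0=O(\gamma)$. The function $g$ is positive on $(-\infty,\xi_1)$. It is convex and increasing up to $\xi_0$, and concave on $[\xi_0,\xi_1]$. Thus $0<g\le3|g'(\xi_1)|$ on $(-\infty,\xi_1)$. Green's identity
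$$
-g'(\xi_1)\,\tilde g(\xi_1)=\int_{-\infty}^{\xi_1}g\,(\tilde g''+Q\tilde g)\,d\xi
$$
now shows that $\tilde g(\xi_1)=O(\gamma^R)$.

Since $a$ is a simple zero of $A$, the expansion follows from the implicit function theorem. Its coefficients are polynomials in $\sigma$, as their computation requires division only by $A'(a)$. The first one is $-g_1(a)/A'(a)$.
\end{proof}

\begin{lemma}\label{asF}
There are polynomials $B_r(t,\xi,\sigma)$ such that, for $2\le\xi\le3$,
$$
\frac{F(\xi)}{\sqrt h}=\sum_{r=0}^{R-1}\gamma^r\int_0^\infty B_r\,e^{-\xi t-t^3/12}\frac{dt}{\sqrt{\pi t}}+O(\gamma^R).
$$
Here $B_0=1$ and $B_1=\frac{\sigma\xi}4+(2-\sigma)\big(\frac{t^2}{16}-\frac{t^5}{160}\big)$.
\end{lemma}

\begin{proof}
With $u=l/h$, formula \eqref{pi} reads
$$
\pi_l=1-\frac1{4h}\cdot\frac{u^2-\gamma u}{1-(1-\sigma)\gamma u^2/4},\qquad \frac1h=\sigma\gamma.
$$
Let $t:=j/h\le\gamma^{-1/6}$, which implies $j\le k$. For $l\le j$, expand $h\log\pi_l$ in powers of $\gamma$. The coefficients are polynomials in $u$ and $\sigma$, and the remainder is $O(\gamma^R(1+u)^{2R+2})$. Each sum $h^{-1}\sum_{l=1}^j(l/h)^i$ is a polynomial in $t$ and $\sigma\gamma$. Summing over $l$ and exponentiating, we obtain
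\begin{equation}\label{Pas}
P_je^{-\xi t}=e^{-\xi t-t^3/12}\sum_{r<R}\gamma^rA_r(t,\sigma)+O(\gamma^Re^{-t}),
\end{equation}
with polynomials $A_r$, where $A_0=1$ and $A_1=(1-\sigma)\frac{t^2}8-(2-\sigma)\frac{t^5}{160}$.

Formula \eqref{Pas} also holds for $t>\gamma^{-1/6}$. Indeed, $0\le P_j\le2$ by Lemma \ref{lP}, so the left side and the main term are both $O(e^{-2t})$. The remainders contribute $O(\gamma^R)$ to $F/\sqrt h$, because $h^{-1/2}\sum b_je^{-j/h}\le\sqrt2$.

It remains to sum the functions $f(t)=A_r(t,\sigma)e^{-\xi t-t^3/12}$. Write $(z/(1-e^{-z}))^{1/2}=\sum\beta_iz^i=1+z/4+\cdots$. For $\operatorname{Re}p=1$,
$$
h^{-1/2}\sum_{j\ge0}b_je^{-pj/h}=\big(h(1-e^{-p/h})\big)^{-1/2}
=p^{-1/2}\sum_{i<R}\beta_i\Big(\frac ph\Big)^i+O\Big(\frac{|p|^R}{h^R}\Big).
$$
This is Taylor's formula if $|p|\le h$. If $|p|>h$, it holds because the left side is bounded.

Extend $e^tf(t)$ from $[0,\infty)$ to a Schwartz function by a fixed cutoff. Fourier inversion represents $f$ as an integral of the exponentials $e^{-pt}$, $\operatorname{Re}p=1$, against a density which decreases rapidly, uniformly in $\xi$ and $\sigma$. Since $p^{-1/2}=\int_0^\infty e^{-pt}(\pi t)^{-1/2}dt$, we get
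$$
h^{-1/2}\sum_{j\ge0}b_jf(j/h)=\sum_{i<R}\beta_i(-\sigma\gamma)^i\int_0^\infty f^{(i)}(t)\frac{dt}{\sqrt{\pi t}}+O(\gamma^R).
$$
This proves the expansion, with $B_1=A_1+\frac\sigma4(\xi+\frac{t^2}4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $I_r:=\int_0^\infty t^re^{-at-t^3/12}(\pi t)^{-1/2}dt$, so that $I_0=\Phi(a)/\sqrt a$. Integration by parts gives $(r+\frac12)I_r=aI_{r+1}+\frac14I_{r+3}$, and hence $I_5=10I_2+16a^2I_1-8aI_0$.

By Lemmas \ref{aszero} and \ref{asF}, the last logarithm in $G(\xi_1)$ has an expansion in powers of $\gamma$, with coefficients polynomial in $\sigma$. It begins with
$$
\frac\gamma{I_0}\Big[\frac{\sigma a}4I_0+(2-\sigma)\Big(\frac{I_2}{16}-\frac{I_5}{160}+\frac{a^2I_1}{10}\Big)\Big]
=\frac a{10}(1+2\sigma)\,\gamma.
$$

We now pass to $\eps$ and $\kappa$. By $1/k=\kappa\eps^3/2$, \eqref{id1} and \eqref{id2}, the quantities $\rho$, $\eta$, $\gamma$, $\sigma$ and $1+k\log\rho$ are power series in $\eps$ with coefficients polynomial in $\kappa$. In particular,
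$$
\eta=1+O(\eps^3),\qquad \gamma=\eps^2+O(\eps^5),\qquad \sigma=\kappa+O(\eps^3),\qquad 1+k\log\rho=O(\eps^3).
$$
Stirling's series gives an asymptotic expansion of the same kind for $d=O(\eps^3)$. Indeed, that series contains only odd powers, and $1/(n\mp k)=\lambda(1\pm\lambda)\eps^3/2$ with $\lambda=k/n$. For odd $i$, the expression $\lambda^i((1+\lambda)^i-(1-\lambda)^i)$ is a polynomial in $\lambda^2=1-\kappa$.

Substituting all this and $k/h=2\eta/\eps$ in Proposition \ref{pG}, we obtain the required expansion. Its first terms are
$$
2\log\frac{\tau_{n,k}}{\Lambda_{n,k}}=\frac{a^2}5(2-\kappa)\,\eps
+\Big(\frac a3-\frac a{10}(1+2\kappa)\Big)\eps^2+O(\eps^3),
$$
which gives $p_1$ and $p_2$.
\end{proof}

\section{Remarks}

\textbf{1.} Ultraspherical polynomials with two large parameters have classical approximations by Bessel functions (Boyd and Dunster) and by Hermite functions (Olver), in complementary ranges of $k/n$. See \cite{CCM} for references and for the resulting pointwise bounds. Proposition \ref{pF} avoids this division of the range, and it has an explicit error term for small parameters as well. The latter is needed because $c_*$, $c^*$ and $C^*$ are approached at $L=\frac12$ and $L=2$.

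\smallskip\noindent
\textbf{2.} Up to a factor, $T_n^{(k)}$ is the ultraspherical polynomial of degree $n-k$ with parameter $k$. Section 3 applies to non-integer parameters too, but the finite sum \eqref{D} does not. The theorems are therefore proved here for integer $k$ only.

\begin{thebibliography}{99}

\bibitem{CCM} V. Casarino, P. Ciatti, A. Martini, Uniform pointwise estimates for ultraspherical polynomials, arXiv:2009.02323.

\bibitem{ES} P. Erd\H{o}s, G. Szeg\H{o}, On a problem of I. Schur, \emph{Ann. of Math.} 43 (1942), 451--470.

\bibitem{E} B.-O. Eriksson, Some best constants in the Landau inequality on a finite interval, \emph{J. Approx. Theory} 94 (1998), 420--454.

\bibitem{NN} N. Naidenov, G. Nikolov, Estimates for the largest critical value of $T_n^{(k)}$, arXiv:2203.05432.

\bibitem{NNS} N. Naidenov, G. Nikolov, A. Shadrin, On the largest critical value of $T_n^{(k)}$, arXiv:1710.06120.

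\bibitem{N} G. Nikolov, Inequalities of Duffin--Schaeffer type. II, \emph{East J. Approx.} 11 (2005), 147--168.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 9.

\bibitem{O} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{QW} C. K. Qu, R. Wong, ``Best possible'' upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2833--2859.

\bibitem{Sh} A. Shadrin, Twelve proofs of the Markov inequality, in: \emph{Approximation Theory: A Volume Dedicated to Borislav Bojanov}, Marin Drinov Acad. Publ. House, Sofia, 2004, 233--299.

\bibitem{Sz} O. Sz\'asz, On the relative extrema of ultraspherical polynomials, \emph{Boll. Un. Mat. Ital.} (3) 5 (1950), 125--127.

\bibitem{GS} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc., 1975.

\end{thebibliography}

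\end{document}
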